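\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Infinitely many solutions for critical inhomogeneous Schr\"odinger equations with competing singular nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stationary inhomogeneous Schr\"odinger equation in $\R^N$ with a defocusing weighted power, a term of the same scaling with coefficient $\lambda$, a critical Hardy--Sobolev power, and a superscaled power with coefficient $\mu\ge0$. Gloss, Perera and Ribeiro found finitely many solutions when $\lambda$ lies just below a nonlinear eigenvalue or $\mu$ is large. We prove that there are infinitely many sign-changing solutions whenever $\lambda>0$, or $\mu>0$ and the last power is subcritical, and that otherwise there is no nontrivial solution. This holds for all $N\ge4$. It also holds for $N=3$, under an extra condition if an unweighted quintic term is present. The proof uses symmetry classes with large Hardy constant, and estimates for the ground states of the limit problem that are uniform in the class. The same classes allow us to weaken the Ambrosetti--Rabinowitz condition in the subcritical case, and to remove the nonresonance and smallness assumptions in the subscaled case.

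\bigskip
\noindent\textbf{Keywords:} inhomogeneous Schr\"odinger equations; critical Hardy--Sobolev exponent; sign-changing solutions; scaling.

\medskip
\noindent\textbf{MSC 2020:} \textit{Primary:} 35J61, 35B33; \textit{Secondary:} 35J20, 35B06, 35Q55.
\end{abstract}

\tableofcontents

\section{Introduction}

Weighted powers enter the nonlinear Schr\"odinger equation when the response of the medium varies from point to point, as it does for a laser beam in a nonuniform plasma. If a defocusing term of this kind competes with focusing ones, the stationary states solve
\begin{equation}\label{P}
-\Delta u+\frac{|u|^{q-2}u}{|x|^b}=f(x,u)\qquad\text{in }\R^N.
\end{equation}
Write $2^*_\eta=2(N-\eta)/(N-2)$ and $2^*=2^*_0$ if $N\ge3$, and $2^*_\eta=\infty$ if $N=2$. Our standing hypothesis is
\begin{equation}\tag{$\mathcal H$}\label{H}
N\ge2,\qquad 0\le b<2<p<q<2^*_b,\qquad \delta=\frac{2-b}{q-2},\qquad a=2-\delta(p-2).
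\end{equation}
For $f=\lambda|x|^{-a}|u|^{p-2}u$ the equation is invariant under the scaling $u_t(x)=t^\delta u(tx)$, and so it is a nonlinear eigenvalue problem.

Gloss, Perera and Ribeiro \cite{GPR} constructed eigenvalues $\lambda_j\to\infty$ of this problem with the critical point theory of Mercuri and Perera \cite{MP}, and used them to study \eqref{P}. For critical superscaled nonlinearities they obtained $m$ pairs of solutions when $\lambda$ is slightly smaller than an eigenvalue of multiplicity $m$, or when a subcritical perturbation has a coefficient larger than some $\mu_m$. The method has since been applied to other operators \cite{MMP,Pe,PS,PW}. Of these works the closest is Perera's \cite{Pe}, on radial solutions of a family of equations that contains \eqref{P} with unweighted $f$. It gives multiplicity results of the same two kinds, and a Brezis--Nirenberg theorem providing one solution for nonresonant $\lambda>0$. As noted there, the results of \cite{Pe} that involve eigenvalues do not apply to the operator in \eqref{P}. We know of no earlier result giving infinitely many solutions of positive energy for \eqref{P} with critical growth.

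For the Brezis--Nirenberg problem \cite{BN} such results are known. Devillanova and Solimini \cite{DS} treated bounded domains with $N\ge7$. Fortunato and Jannelli \cite{FJ} treated rotationally symmetric domains with $N\ge4$, by reflecting solutions found in thin sectors. The three-dimensional ball was settled only recently, by Sun, Wei and Yang \cite{SWY}, through a gluing construction. Hardy--Sobolev equations in cones were studied by Egnell \cite{Eg}. Symmetries with infinite orbits were used for the pure critical equation by Ding \cite{Di} and by Clapp \cite{Cl}.

We borrow the thin sectors from \cite{FJ} and the equivariant setting from \cite{Cl}. They suit \eqref{P} because the term with coefficient $\lambda$ is controlled by the defocusing term and the Hardy potential. It therefore becomes a small perturbation in a thin sector, and the eigenvalues no longer matter. The main work is to bring the minimax level below the compactness threshold. When the critical term is weighted, this threshold is set by a ground state that is not explicit. When also $\lambda<0$, concentrating that ground state may raise the energy. We estimate its weighted norms sharply in terms of the opening of the sector (Lemma \ref{lem:uniform}), and this identifies a scale at which the energy drops.

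\subsection{Variational framework}

We use the notation
\[
A(u)=\int_{\R^N}|\nabla u|^2dx,\qquad [u]_{\eta,r}=\int_{\R^N}\frac{|u|^r}{|x|^\eta}dx,
\]
\[
I(u)=\frac12A(u)+\frac1q[u]_{b,q},\qquad J(u)=\frac1p[u]_{a,p}.
\]
The energy space is $E=\{u: A(u)+[u]_{b,q}<\infty\}$, with norm $(A(u)+[u]_{b,q}^{2/q})^{1/2}$. A solution of \eqref{P} means a critical point in $E$ of
\[
\Phi(u)=I(u)-\int_{\R^N}F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,\tau)\,d\tau .
\]
Put $\ell(\eta,r)=r\delta+\eta-N$ and $\ell=\ell(b,q)=\ell(a,p)=2\delta+2-N>0$. Then $A(u_t)=t^\ell A(u)$ and $[u_t]_{\eta,r}=t^{\ell(\eta,r)}[u]_{\eta,r}$. Following \cite{GPR}, let
\[
2^*_{b,q,\eta}=\frac{q(N-\eta)}{N-b}\quad\text{if }\eta\ge b,\qquad
2^*_{b,q,\eta}=\frac\eta b\,q+\Big(1-\frac\eta b\Big)2^*\quad\text{if }\eta<b,\ N\ge3 .
\]

\begin{definition}
A pair $(\eta,r)$ is \emph{subcritical} if $0<\eta<N$ (with $\eta>b$ when $N=2$), $r>1$ and $2^*_{b,q,\eta}<r<2^*_\eta$. It is \emph{critical} if $N\ge3$, $0\le\eta<2$ and $r=2^*_\eta$. It is \emph{superscaled} if $\ell(\eta,r)>\ell$ and \emph{subscaled} if $\ell(\eta,r)<\ell$.
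\end{definition}

\subsection{Main theorems}

We start with subcritical superscaled problems.

\begin{theorem}\label{th:sub}
Assume \eqref{H}. Let $f(x,t)=\lambda|x|^{-a}|t|^{p-2}t+|x|^{-\eta}h(t)$, where $\lambda\in\R$ and $h$ is odd and continuous, with primitive $H$, $H(0)=0$. Suppose that
\begin{equation}\label{h}
|h(t)|\le C\big(|t|^{r'-1}+|t|^{r''-1}\big),\qquad 0<rH(t)\le h(t)t\qquad(t\ne0),
\end{equation}
where $(\eta,r')$ and $(\eta,r'')$ are subcritical and superscaled, and $\ell(\eta,r)>\ell$. Then \eqref{P} has a sequence of nonradial sign-changing solutions with $\Phi(u_k)\to\infty$.
\end{theorem}

Theorem 1.2 of \cite{GPR} requires in addition that $r>q$, $\eta<N-q(N-2)/2$ and $H(t)\ge c|t|^r$.

Our principal result concerns the critical nonlinearity
\begin{equation}\label{fcrit}
f(x,u)=\lambda\frac{|u|^{p-2}u}{|x|^a}+\frac{|u|^{2^*_{\eta_1}-2}u}{|x|^{\eta_1}}+\mu\frac{|u|^{r_2-2}u}{|x|^{\eta_2}},\qquad \lambda\in\R,\quad \mu\ge0,\quad 0\le\eta_1<2 .
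\end{equation}
If both of the last two powers are critical, we may assume $\eta_2>\eta_1$. Indeed, equal powers can be merged, and the scaling $u\mapsto u_t$ normalizes either coefficient to $1$ without changing $\lambda$.

\begin{theorem}\label{th:crit}
Assume \eqref{H} and $N\ge3$. Let $f$ be given by \eqref{fcrit}, where $(\eta_2,r_2)$ is either subcritical and superscaled, or critical with $\eta_2>\eta_1$. If $N=3$ and $\eta_1=0$, assume also that
\begin{equation}\label{N3}
\mu>0\qquad\text{and}\qquad r_2>4+\frac{2^*_{\eta_2}-r_2}{2^*_b-q}\,\max\{q-4,\,2-q\}.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has a nontrivial solution.
\item[(ii)] Problem \eqref{P} has a sequence of nonradial sign-changing solutions with $\Phi(u_k)\to\infty$.
\item[(iii)] Either $\lambda>0$, or $\mu>0$ and $r_2<2^*_{\eta_2}$.
\end{enumerate}
\end{theorem}

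Taking $\mu=0$ gives the following.

\begin{corollary}
Assume \eqref{H}, $N\ge3$ and $0\le\eta<2$, with $\eta>0$ if $N=3$. The equation
\[
-\Delta u+\frac{|u|^{q-2}u}{|x|^b}=\lambda\frac{|u|^{p-2}u}{|x|^a}+\frac{|u|^{2^*_\eta-2}u}{|x|^\eta}\qquad\text{in }\R^N
\]
has infinitely many solutions for every $\lambda>0$, and only the trivial one for $\lambda\le0$.
\end{corollary}

Theorem \ref{th:crit} should be compared with Theorems 1.3 and 1.5 of \cite{GPR}. Finitely many solutions are replaced by infinitely many. The conditions $\lambda\in(\lambda_j-\delta_j,\lambda_j)$ and $\mu>\mu_m$ are replaced by the necessary condition (iii), and $\lambda$ may be an eigenvalue. The restrictions $\eta_1<N-q(N-2)/2$ and those linking $(\eta_2,r_2)$ to $\eta_1$ are dropped.

The last theorem deals with a subscaled term. It removes the assumption that $\lambda$ is not an eigenvalue from \cite[Theorem 1.8]{GPR}, and the assumptions that $\lambda=0$ and $\mu$ is small from \cite[Theorem 1.9]{GPR}.

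\begin{theorem}\label{th:neg}
Assume \eqref{H}. Let $(\eta,r)$ be subcritical and subscaled, and let
\[
f(x,u)=\lambda\frac{|u|^{p-2}u}{|x|^a}+\mu\frac{|u|^{r-2}u}{|x|^\eta}+\nu\frac{|u|^{2^*_{\eta_1}-2}u}{|x|^{\eta_1}},
\]
with $\lambda\in\R$, $\mu>0$, $\nu\ge0$ and $0\le\eta_1<2$, the last term being absent if $N=2$. Then \eqref{P} has a sequence of nonradial sign-changing solutions with $\Phi(u_k)<0$ and $\Phi(u_k)\to0$.
\end{theorem}

\begin{remark}
The inequality in \eqref{N3} holds whenever $r_2>\max\{4,q\}$, because the fraction lies in $[0,1)$. It plays the role of the condition $r>4$ in \cite{BN}. When $N=3$, $\eta_1=0$ and \eqref{N3} fails, we prove only that (i) implies (iii), and we do not improve the existence results of \cite{GPR} for \eqref{fcrit}. We also leave out the endpoint $r_2=2^*_{b,q,\eta_2}$, where compactness of the embedding is not available.
\end{remark}

\subsection*{Organization of the paper}

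Section \ref{sec:prel} recalls the embeddings and proves the nonexistence statement. Section \ref{sec:sym} introduces the symmetry classes and studies the limit problem in them. The theorems are proved in Section \ref{sec:proofs}. Unless stated otherwise, $c$ and $C$ are positive constants independent of the function considered and of the order $k$ of the symmetry.

\section{Preliminaries}\label{sec:prel}

\subsection{Embeddings and dilations}

The following facts are taken from \cite[Section 1.1, Lemma 2.2, Corollary 2.3, Lemma 3.1, Proposition 6.1]{GPR}. The embeddings come from the Caffarelli--Kohn--Nirenberg inequalities \cite{CKN}.

\begin{lemma}\label{lem:emb}
Assume \eqref{H}. The space $E$ is reflexive, $C_c^\infty(\R^N)$ is dense in it, and $(u,t)\mapsto u_t$ is continuous from $E\times[0,\infty)$ to $E$. The embedding of $E$ in $L^r(\R^N;|x|^{-\eta}dx)$ is continuous if $(\eta,r)$ is critical, and compact if it is subcritical. The pair $(a,p)$ is subcritical.
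\end{lemma}

Scaling $u$ to the set $\{I=1\}$ gives, for every critical or subcritical pair,
\begin{equation}\label{emb}
[u]_{\eta,r}\le C\,I(u)^{\ell(\eta,r)/\ell}.
\end{equation}
With $\theta=(p-2)/(q-2)$ we have $(a,p)=\theta(b,q)+(1-\theta)(2,2)$. Hence, by H\"older's inequality,
\begin{equation}\label{holder}
[u]_{a,p}\le[u]_{b,q}^{\theta}\,[u]_{2,2}^{1-\theta}.
\end{equation}

We also need the dilations $T_\eps u(x)=\eps^{-(N-2)/2}u(x/\eps)$. Set
\[
\omega(r)=N-\frac{N-2}2\,r,\qquad \kappa(\eta,r)=\omega(r)-\eta=\frac{r\ell}2-\ell(\eta,r).
\]
Then
\begin{equation}\label{dil}
A(T_\eps u)=A(u),\qquad [T_\eps u]_{\eta,r}=\eps^{\kappa(\eta,r)}[u]_{\eta,r},\qquad u_t=t^{\ell/2}\,T_{1/t}u .
\end{equation}
The number $\kappa$ vanishes at critical pairs and at $(2,2)$, and is positive at subcritical pairs. Moreover,
\begin{equation}\label{kappa}
0<\kappa(a,p)=\frac{(p-2)\ell}2<\frac{(q-2)\ell}2=\kappa(b,q).
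\end{equation}
A pair is superscaled exactly when $\kappa(\eta,r)<(r-2)\ell/2$. So critical pairs are superscaled, and subcritical superscaled pairs have $r>2$ and $\eta<2$.

\subsection{Pohozaev identity and nonexistence}

The nonlinearities of Theorems \ref{th:sub} and \ref{th:crit} have the form
\begin{equation}\tag{$\mathcal F$}\label{F}
f(x,t)=\lambda|x|^{-a}|t|^{p-2}t+\sum_{j=1}^m|x|^{-\eta_j}h_j(t),\qquad m\ge1,
\end{equation}
where each term of the sum is either a positive multiple of a critical power, or is as in Theorem \ref{th:sub}. In both cases $0<r_jH_j(t)\le h_j(t)t$ for $t\neq0$, with $\ell(\eta_j,r_j)>\ell$. Let $G_j(u)=\int|x|^{-\eta_j}H_j(u)\,dx$. Then
\begin{equation}\label{fiber}
\Phi(u_t)=t^\ell(I-\lambda J)(u)-\sum_jt^{\eta_j-N}G_j(t^\delta u),
\end{equation}
and the derivative of this expression at $t=1$ is
\begin{equation}\label{defP}
P(u)=\ell(I-\lambda J)(u)-\sum_j\big(\delta\,G_j'(u)u-(N-\eta_j)G_j(u)\big).
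\end{equation}

\begin{proposition}\label{prop:poho}
Assume \eqref{H} and \eqref{F}. Every solution of \eqref{P} satisfies $P(u)=0$. If $\lambda\le0$ and all terms of the sum in \eqref{F} are critical, then $u=0$.
\end{proposition}

\begin{proof}
We argue as in \cite[Proposition 2.5]{GPR}. Away from the origin the equation has at most critical growth. So $u\in W^{2,s}_{\rm loc}(\R^N\setminus\{0\})$ for all $s<\infty$, by the Brezis--Kato lemma \cite[Lemma B.3]{St} if $N\ge3$ and by Sobolev's embedding if $N=2$. Choose $\chi_n\in C_c^\infty(\R^N\setminus\{0\})$ with $0\le\chi_n\le1$, $\chi_n=1$ for $1/n\le|x|\le n$, and $|x||\nabla\chi_n|\le C$. Multiply \eqref{P} by $\chi_n\,x\cdot\nabla u$ and integrate by parts. The terms containing $\nabla\chi_n$ tend to zero by dominated convergence, and we get
\[
Q(u):=\frac{N-2}2A(u)+\frac{N-b}q[u]_{b,q}-\lambda(N-a)J(u)-\sum_j(N-\eta_j)G_j(u)=0 .
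\]
Hence $P(u)=\delta\,\Phi'(u)u-Q(u)=0$. If all terms of the sum are critical, then
\[
0=Q(u)-\frac{N-2}2\Phi'(u)u=\frac{\kappa(b,q)}q[u]_{b,q}-\lambda\kappa(a,p)J(u),
\]
which forces $u=0$ when $\lambda\le0$.
\end{proof}

\section{Symmetric subspaces of $E$}\label{sec:sym}

\subsection{The classes and their constants}

For $k\in\mathbb N$ we define two compact subgroups $\mathcal G_k$ of $O(N)$.

\emph{Type I} ($N\ge2$). Write $x=(z,y)\in\C\times\R^{N-2}$ and $\psi(x)=z$. The group is generated by $g_1x=(e^{i\pi/k}z,y)$ and $g_2x=(\bar z,y)$.

\emph{Type II} ($N\ge4$). Write $x=(z,\zeta,y)\in\C^2\times\R^{N-4}$ and $\psi(x)=z\bar\zeta$. The group is generated by $g_1x=(e^{i\pi/k}z,\zeta,y)$, $g_2x=(\bar z,\bar\zeta,y)$ and the rotations $\tau_\vartheta x=(e^{i\vartheta}z,e^{i\vartheta}\zeta,y)$, $\vartheta\in\R$.

In both cases the relation $\operatorname{Im}\psi(gx)^k=\phi(g)\operatorname{Im}\psi(x)^k$ defines a homomorphism $\phi:\mathcal G_k\to\{\pm1\}$, with $\phi(g_1)=\phi(g_2)=-1$ and $\phi(\tau_\vartheta)=1$. Let
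\[
E_k=\{u\in E:\ u\circ g=\phi(g)u\ \text{ for all }g\in\mathcal G_k\}.
\]
For $N\ge3$, define $D_k\subset D^{1,2}(\R^N)$ in the same way, so that $E_k\subset D_k$. These spaces are invariant under $u\mapsto u_t$ and $T_\eps$, and contain $\varphi\operatorname{Im}\psi^k$ for every radial cut-off $\varphi$. Their nonzero elements are nonradial and change sign.

The Haar average $\Pi v=\int_{\mathcal G_k}\phi(g)\,v\circ g\,dg$ is a bounded projection onto $E_k$ (or $D_k$) that preserves $C_c^\infty(\R^N)$. So test functions are dense in both spaces. Our functionals are even and $O(N)$-invariant, so $\Phi'(u)v=\Phi'(u)\Pi v$ for $u\in E_k$. Thus critical points of $\Phi|_{E_k}$ solve \eqref{P}; this is Palais' principle \cite{Pa}.

Below, $S$ is the best Sobolev constant.

\begin{lemma}\label{lem:const}
Assume \eqref{H}. For either type the following hold.
\begin{enumerate}
\item[(i)] $k^2[u]_{2,2}\le A(u)$ for $u$ in $E_k$ or $D_k$.
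\item[(ii)] For $u\in E_k$ and every critical or subcritical pair $(\eta,r)$,
\[
J(u)\le Ck^{-2(q-p)/(q-2)}I(u),\qquad [u]_{\eta,r}\le Ck^{1-\ell(\eta,r)/\ell}I(u)^{\ell(\eta,r)/\ell}.
\]
\item[(iii)] If $N\ge3$ and $u\in D_k$, then $A(u)\ge(2k)^{2/N}S\,[u]_{0,2^*}^{2/2^*}$ and
\begin{equation}\label{sharp}
[u]_{\omega(r),r}\le Ck^{1-N}\big(k^{N-3}A(u)\big)^{r/2},\qquad 2\le r\le2^*.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u\in C_c^\infty(\R^N)$. Since $u\circ g_1=-u$, the Fourier series of $u$ in $\arg z$ contains only odd multiples of $k$. Hence $A(u)\ge k^2\int|z|^{-2}u^2dx$, which gives (i). Together with \eqref{holder}, this gives the bound on $J$.

Each point with $\operatorname{Im}\psi^k=0$ is fixed by some $g$ with $\phi(g)=-1$. If $z=0$, take $g=g_1$. If the type is II and $\zeta=0$, take $g=\tau_{-\pi/k}g_1$. In the remaining cases the point can be moved, by a power of $g_1$ and (for type II) a rotation $\tau_\vartheta$, to a fixed point of $g_2$. So $u$ vanishes on the boundary of
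\[
\Omega_k=\{x:\ \psi(x)\ne0,\ 0<\arg\psi(x)<\pi/k\},
\]
and $v=u\mathbf 1_{\Omega_k}$ is Lipschitz with compact support. The $2k$ sets $g_1^j\Omega_k$ partition $\R^N$ up to a null set, so $A(u)=2kA(v)$ and $[u]_{\eta,r}=2k[v]_{\eta,r}$. Applying \eqref{emb} and Sobolev's inequality to $v$ gives the rest of (ii) and the first part of (iii).

Finally, \eqref{sharp} follows from (i) when $r=2$, and from the first part of (iii) when $r=2^*$. Since $\omega$ is affine, H\"older's inequality gives the values in between.
\end{proof}

\subsection{The limit problem}

In this subsection $N\ge3$. Let $K(u)=\sum_j\frac{\mu_j}{s_j}[u]_{\eta_j,s_j}$ be the part of $\int F(x,u)\,dx$ made of the critical terms, where $\mu_j>0$ and $s_j=2^*_{\eta_j}$. Define
\[
\Phi_\infty(u)=\frac12A(u)-K(u),\qquad m_k=\inf_{u\in D_k\setminus\{0\}}\ \max_{t>0}\Phi_\infty(tu).
\]
The functional $\Phi_\infty$ is invariant under $T_\eps$. Along each ray it has a single positive critical point, which is a maximum. So $m_k>0$, and nonzero critical points of $\Phi_\infty|_{D_k}$ have energy at least $m_k$. We call such a point a \emph{ground state} if its energy equals $m_k$.

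We shall use the truncated Aubin--Talenti functions. Take type I, fix $k$, and let $x_0=(e^{i\pi/(2k)},0)$. The ball $B_{1/k}(x_0)$ lies in $\Omega_k$. Let $\varphi\ge0$ be a radial cut-off supported in $B_{1/2}$ and equal to $1$ near $0$, and put
\[
\beta_\rho(x)=\varphi(k(x-x_0))\left(\frac{\sqrt{N(N-2)}\,\rho}{\rho^2+|x-x_0|^2}\right)^{\frac{N-2}2},\qquad
Z_\rho=\alpha_\rho\sum_{j=0}^{2k-1}(-1)^j\beta_\rho\circ g_1^{-j}\in E_k .
\]
By \cite{BN}, $A(\beta_\rho)=S^{N/2}+O(\rho^{N-2})$ and $[\beta_\rho]_{0,2^*}=S^{N/2}+O(\rho^N)$ as $\rho\to0$. So we can choose $\alpha_\rho=1+O(\rho^{N-2})$ such that
\begin{equation}\label{Z1}
A(Z_\rho)=[Z_\rho]_{0,2^*}=2kS^{N/2}+O(\rho^{N-2}).
\end{equation}
The support of $Z_\rho$ lies in $\{1/2\le|x|\le3/2\}$. Direct integration gives, for $2\le r<2^*$ and small $\rho$,
\begin{equation}\label{Z2}
c\,\rho^{\omega(r)}\le[Z_\rho]_{\eta,r}\le C|\log\rho|\,\rho^{\min\{\omega(r),\,r(N-2)/2\}}.
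\end{equation}
The constants in \eqref{Z1} and \eqref{Z2} depend on $k$.

\begin{lemma}\label{lem:ground}
A ground state exists in $D_k$, for every $k$, in each of the following cases:
\begin{enumerate}
\item[(a)] the type is I and all weights $\eta_j$ in $K$ are positive;
\item[(b)] the type is I and $K(u)=\frac1{2^*}[u]_{0,2^*}+\frac{\mu}{s_2}[u]_{\eta_2,s_2}$, with $\mu>0$ and $0<\eta_2<\min\{2,N-2\}$;
\item[(c)] the type is II and $K(u)=\frac1{2^*}[u]_{0,2^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mountain pass theorem gives a Palais--Smale sequence $(v_n)$ for $\Phi_\infty|_{D_k}$ at a level $c_\infty\in(0,m_k]$. It is bounded because all $s_j>2$. It suffices to show that, after applying isometries of $D_k$ that preserve $\Phi_\infty$, a subsequence has a weak limit $U\ne0$. Indeed, $U$ is then a critical point, and Fatou's lemma applied to $\Phi_\infty(v_n)-\frac12\Phi_\infty'(v_n)v_n$ gives $\Phi_\infty(U)\le c_\infty\le m_k$.

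\emph{Cases (a) and (b).} We claim that $[v_n]_{\eta_j,s_j}\not\to0$ for some $j$ with $\eta_j>0$. In case (a), the contrary would give $c_\infty=0$. In case (b), it would give $A(v_n)=[v_n]_{0,2^*}+o(1)=Nc_\infty+o(1)$, and then $c_\infty\ge\frac{2k}NS^{N/2}$ by Lemma \ref{lem:const}(iii). But the maximum point of $t\mapsto\Phi_\infty(tZ_\rho)$ tends to $1$ as $\rho\to0$, and $\omega(s_2)=\eta_2<N-2$. So for small $\rho$, by \eqref{Z1} and \eqref{Z2},
\[
m_k\le\frac{2k}NS^{N/2}+C\rho^{N-2}-c\rho^{\eta_2}<\frac{2k}NS^{N/2},
\]
a contradiction. This proves the claim.

Write $(\eta,s)$ for this pair, and let $\mathcal A_i=\{2^i<|x|<2^{i+1}\}$, $i\in\mathbb Z$. Sobolev's inequality on $\mathcal A_0$ and a dilation give
\[
\Big(\int_{\mathcal A_i}\frac{|v|^s}{|x|^\eta}dx\Big)^{2/s}\le C\int_{\mathcal A_i}\Big(|\nabla v|^2+\frac{v^2}{|x|^2}\Big)dx .
\]
Summing over $i$ yields $[v]_{\eta,s}\le CA(v)\sup_i\big(\int_{\mathcal A_i}|x|^{-\eta}|v|^sdx\big)^{1-2/s}$. After dilations, therefore, $\int_{\mathcal A_0}|v_n|^sdx$ stays away from zero along a subsequence. Since $s<2^*$, Rellich's theorem gives a nonzero weak limit.

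\emph{Case (c).} Here $[v_n]_{0,2^*}\to Nc_\infty>0$. By Solimini's theorem \cite{So}, a bounded sequence in $D^{1,2}(\R^N)$ that does not tend to zero in $L^{2^*}$ has a subsequence such that
\[
\eps_n^{(N-2)/2}v_n(x_n+\eps_n\,\cdot)\rightharpoonup V\ne0
\]
for suitable $\eps_n>0$ and $x_n\in\R^N$. Write $x_n=(x_n',y_n)\in\C^2\times\R^{N-4}$, and fix $R$ with $\int_{B_R}|V|^{2^*}dx=2c_0>0$. Suppose that $|x_n'|/\eps_n\to\infty$ along a subsequence. For any $L\in\mathbb N$ and large $n$, the balls $B_{R\eps_n}(\tau_{2\pi j/L}x_n)$, $1\le j\le L$, are then disjoint. By symmetry each contributes at least $c_0$ to $[v_n]_{0,2^*}$, which is impossible for large $L$. So $x_n'/\eps_n$ is bounded, and we may replace $x_n$ by $(0,y_n)$. Dilations and translations in $y$ preserve $D_k$ and $\Phi_\infty$, and the proof is complete.
\end{proof}

We next show that ground states belong to $E$, by a weighted energy estimate of Agmon's type \cite{Ag}. Let $S_{j,k}$ be the infimum of $A(v)/[v]_{\eta_j,s_j}^{2/s_j}$ over $D_k\setminus\{0\}$.

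\begin{lemma}\label{lem:decay}
Let $k\ge\ell$, let $U\in D_k$ be a ground state, and choose $R>0$ such that
\begin{equation}\label{R}
\sum_j\frac{\mu_j}{S_{j,k}}\Big(\int_{|x|>R}\frac{|U|^{s_j}}{|x|^{\eta_j}}dx\Big)^{1-2/s_j}\le\frac12 .
\end{equation}
Then $[U]_{b,q}\le CR^{\kappa(b,q)}k^{1-N}\big(k^{N-3}A(U)\big)^{q/2}$. In particular, $U\in E_k$.
\end{lemma}

\begin{proof}
Let $\chi_n=\min\{n,\max\{1,(|x|/R)^{\ell/2}\}\}$. This function is radial and bounded, and $|\nabla\chi_n|\le\ell\chi_n/(2|x|)$. Testing the equation of $U$ with $\chi_n^2U\in D_k$ gives
\[
A(\chi_nU)=\int_{\R^N}|\nabla\chi_n|^2U^2dx+\sum_j\mu_j\int_{\R^N}\frac{|U|^{s_j-2}(\chi_nU)^2}{|x|^{\eta_j}}dx .
\]
By Lemma \ref{lem:const}(i), the first term on the right is at most $\frac14A(\chi_nU)$. In the sum, the region $|x|\le R$ contributes at most $K'(U)U=A(U)$. The region $|x|>R$ contributes at most $\frac12A(\chi_nU)$, by H\"older's inequality and \eqref{R}. Hence $A(\chi_nU)\le4A(U)$.

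Since $0<\kappa(b,q)<q\ell/2$, we have
\[
|x|^{-b}=|x|^{\kappa(b,q)}|x|^{-\omega(q)}\le R^{\kappa(b,q)}|x|^{-\omega(q)}\lim_n\chi_n^q .
\]
The result follows from monotone convergence and \eqref{sharp} applied to $\chi_nU$.
\end{proof}

The next lemma says that, for a single weighted term, the ground state behaves like a function of height $M_k$ on a set of measure $V_k$ at distance $1$ from the origin.

\begin{lemma}\label{lem:uniform}
Take type I and $K(u)=\frac1s[u]_{\eta_1,s}$, with $0<\eta_1<2$ and $s=2^*_{\eta_1}$. Let $(\eta,r)$ be subcritical and superscaled, and put $V_k=k^{1-N}$. For $k\ge\ell$ there are ground states $U_k\in E_k$ and numbers $M_k\to\infty$ such that
\[
A(U_k)=k^2V_kM_k^2,\qquad [U_k]_{b,q}\le CV_kM_k^q,\qquad [U_k]_{\eta,r}\ge cV_kM_k^r .
\]
\end{lemma}

\begin{proof}
We drop the index $k$ from $U$, $V$ and $M$. Let $U$ be a ground state, and define $M>0$ by $M^2=k^{N-3}A(U)$. This is the first formula, and \eqref{sharp} becomes
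\begin{equation}\label{upper}
[U]_{\omega(\sigma),\sigma}\le CVM^\sigma,\qquad 2\le\sigma\le2^*.
\end{equation}
We have $A(U)=[U]_{\eta_1,s}=S_{1,k}^{s/(s-2)}$ and $\omega(s)=\eta_1$. Taking $\sigma=s$ in \eqref{upper} gives $M^{s-2}\ge ck^2$, so $M\to\infty$.

For the reverse bound, use the function $w=\sum_{j=0}^{2k-1}(-1)^j\varphi(k(g_1^{-j}x-x_0))\in D_k$. It satisfies $A(w)\le Ck^2V$ and $[w]_{\eta_1,s}\ge cV$. So $S_{1,k}\le Ck^2V^{1-2/s}$, that is, $k^2VM^2\le Ck^{2s/(s-2)}V$. Hence $M^{s-2}\le Ck^2$, and $A(U)\ge cVM^s$.

Now dilate $U$ so that
\begin{equation}\label{norm}
\int_{|x|>1}\frac{|U|^s}{|x|^{\eta_1}}dx=2^{-s/(s-2)}A(U)\ge cVM^s .
\end{equation}
Then \eqref{R} holds with $R=1$, and Lemma \ref{lem:decay} gives the bound on $[U]_{b,q}$.

Recall that $r,s\in(2,2^*)$. So $s=\alpha r+(1-\alpha)\sigma$ for some $\sigma\in\{2,2^*\}$ and $\alpha\in(0,1]$. By \eqref{norm}, H\"older's inequality and \eqref{upper},
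\[
cVM^s\le\Big(\int_{|x|>1}\frac{|U|^r}{|x|^{\omega(r)}}dx\Big)^{\alpha}\big(CVM^\sigma\big)^{1-\alpha}.
\]
The integral on the right is therefore at least $cVM^r$. Since $\eta<\omega(r)$, it is at most $[U]_{\eta,r}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{On Palais--Smale sequences}

We do not prove that all Palais--Smale sequences are bounded. Instead we use Jeanjean's device \cite{Je}, with the scaling $u_t$, to produce one along which $P\to0$. If $f$ has no critical term, we set $K=0$ and $m_k=\infty$.

\begin{proposition}\label{prop:mp}
Assume \eqref{H} and \eqref{F}, and fix the type. There is $k_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $k\ge k_0$ and some $W\in E_k\setminus\{0\}$ satisfies
\begin{equation}\label{below}
\sup_{t>0}\Phi(W_t)<m_k,
\end{equation}
then \eqref{P} has a nontrivial solution in $E_k$.
\item[(ii)] If $u_k\in E_k$ are nontrivial solutions, then $\Phi(u_k)\to\infty$ as $k\to\infty$.
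\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:const}(ii) we can choose $k_0$ such that $|\lambda|J\le\frac12I$ on $E_k$ for $k\ge k_0$. The same lemma gives $\eps_k\to0$ and exponents $\gamma',\gamma''>1$ such that
\begin{equation}\label{small}
\sum_jG_j(u)\le\sum_jG_j'(u)u\le\eps_k\big(I(u)^{\gamma'}+I(u)^{\gamma''}\big),\qquad u\in E_k .
\end{equation}
Let $\ell_*=\min_j\ell(\eta_j,r_j)>\ell$. Since $G_j'(u)u\ge r_jG_j(u)$, formula \eqref{defP} gives $P\le\ell(I-\lambda J)-\ell_*\sum_jG_j$. Therefore
\begin{equation}\label{coercive}
\Phi(u)-\frac1{\ell_*}P(u)\ge\frac12\Big(1-\frac\ell{\ell_*}\Big)I(u),\qquad u\in E_k,\ k\ge k_0 .
\end{equation}

(ii) By Proposition \ref{prop:poho}, $P(u_k)=0$. So \eqref{defP} and \eqref{small} give
\[
\frac\ell2I(u_k)\le\delta\,\eps_k\big(I(u_k)^{\gamma'}+I(u_k)^{\gamma''}\big).
\]
As $I(u_k)>0$, this forces $I(u_k)\to\infty$. Then $\Phi(u_k)\to\infty$ by \eqref{coercive}.

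(i) By \eqref{small}, $\Phi\ge\frac14I$ on $E_k\cap\{I\le\rho_0\}$ for some $\rho_0>0$. For $t\ge1$ we have $G_j(t^\delta W)\ge t^{\delta r_j}G_j(W)$, so $\Phi(W_t)\to-\infty$ as $t\to\infty$ by \eqref{fiber}. Let $\Gamma$ be the set of paths in $E_k$ from $0$ to $\{\Phi<0\}$. Using the path $t\mapsto W_t$, we find
\[
0<c_k:=\inf_{\gamma\in\Gamma}\max_\gamma\Phi<m_k .
\]
By \eqref{fiber}, the functional $\tilde\Phi(\sigma,v)=\Phi(v_{e^\sigma})$ is of class $C^1$ on $\R\times E_k$. Its mountain pass level, over paths from $(0,0)$ to $\{\tilde\Phi<0\}$, is also $c_k$. This is because the maps $(\sigma,v)\mapsto v_{e^\sigma}$ and $v\mapsto(0,v)$ carry each family of paths into the other.

Choose $\gamma_n\in\Gamma$ with $\max_{\gamma_n}\Phi\to c_k$. The general minimax principle \cite[Theorem 2.8]{Wi} gives a Palais--Smale sequence $(\sigma_n,v_n)$ for $\tilde\Phi$ at level $c_k$ whose distance to the path $(0,\gamma_n)$ tends to zero. In particular $\sigma_n\to0$. Hence $u_n=(v_n)_{e^{\sigma_n}}$ satisfies
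\[
\Phi(u_n)\to c_k,\qquad \Phi'(u_n)\to0\ \text{ in }E_k^*,\qquad P(u_n)\to0 .
\]
By \eqref{coercive}, $(u_n)$ is bounded. A subsequence converges weakly and almost everywhere to some $u\in E_k$. Passing to the limit in $\Phi'(u_n)v$ shows that $u$ is a solution.

Suppose that $u=0$. By Lemma \ref{lem:emb}, $J(u_n)$ and all subcritical terms tend to zero. A critical pair $(\eta,s)$ has $\ell(\eta,s)=s\ell/2$. So $P(u_n)\to0$ and $\Phi'(u_n)u_n\to0$ read
\[
A(u_n)+\frac2q[u_n]_{b,q}=K'(u_n)u_n+o(1),\qquad A(u_n)+[u_n]_{b,q}=K'(u_n)u_n+o(1).
\]
Hence $[u_n]_{b,q}\to0$. If $K=0$, we get $c_k=0$, which is false. Otherwise $\Phi_\infty(u_n)\to c_k$ and $\Phi_\infty'(u_n)u_n\to0$. Along a subsequence, the coefficients of $t\mapsto\Phi_\infty(tu_n)$ converge to those of a function
\[
\xi(t)=\alpha_0t^2-\sum_j\alpha_jt^{s_j},\qquad \alpha_j\ge0,\quad \xi(1)=c_k>0,\quad \xi'(1)=0 .
\]
Then $\alpha_0>0$, some other $\alpha_j$ is positive, and $\xi$ attains its maximum at $t=1$. So $\max_t\Phi_\infty(tu_n)\to c_k$. This gives $m_k\le c_k$, a contradiction.
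\end{proof}

\subsection{Subcritical superscaled problems}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Take type I. Here $m_k=\infty$, and $\Phi(W_t)$ is continuous in $t\ge0$ and tends to $-\infty$. So \eqref{below} holds for every $W\in E_k\setminus\{0\}$, and Proposition \ref{prop:mp} applies.
\end{proof}

\subsection{Critical problems}

For the case of a subcritical perturbation we need an estimate along the curves $t\mapsto W_t$. Put $L(W)=[W]_{b,q}+[W]_{2,2}$.

\begin{lemma}\label{lem:level}
Let $f$ be as in \eqref{fcrit}, with $\mu>0$ and $(\eta_2,r_2)$ subcritical and superscaled. Set $s=2^*_{\eta_1}$ and $\gamma=\frac12-\frac1s$. There are constants $c_0,C_0>0$ such that, if $W\in E\setminus\{0\}$ satisfies
\[
A(W)=[W]_{\eta_1,s},\qquad L(W)\le c_0A(W),\qquad [W]_{\eta_2,r_2}\ge C_0L(W),
\]
then
\[
\sup_{t>0}\Phi(W_t)\le\max\Big\{\frac\gamma2A(W),\ \gamma A(W)-c_0[W]_{\eta_2,r_2}\Big\}.
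\]
\end{lemma}

\begin{proof}
Let $\ell_2=\ell(\eta_2,r_2)>\ell$. By \eqref{holder} there is $C_1$ such that
\[
\Phi(W_t)\le\Big(\frac{t^\ell}2-\frac{t^{s\ell/2}}s\Big)A(W)+C_1t^\ell L(W)-\frac\mu{r_2}t^{\ell_2}[W]_{\eta_2,r_2}.
\]
Define $t_0$ by $t_0^\ell=\gamma/2$. If $t\le t_0$ and $C_1c_0\le1/2$, the right side is at most $\frac\gamma2A(W)$. If $t\ge t_0$ and $C_0\ge2r_2C_1t_0^{\ell-\ell_2}/\mu$, the second term is absorbed by half of the third. The right side is then at most $\gamma A(W)-\frac{\mu}{2r_2}t_0^{\ell_2}[W]_{\eta_2,r_2}$. It remains to take $c_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop:poho}. Assume (iii). By Proposition \ref{prop:mp}, it suffices to find, for every large $k$, a function $W\in E_k\setminus\{0\}$ satisfying \eqref{below}.

\medskip
\noindent\emph{Case 1: $\mu=0$, or $(\eta_2,r_2)$ is critical.} Then $\lambda>0$. One of the cases of Lemma \ref{lem:ground} applies:
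\begin{itemize}
\item if $\eta_1>0$, we are in case (a);
\item if $\eta_1=0$ and $\mu>0$, we are in case (b), since for $N=3$ condition \eqref{N3} says $r_2>4$, that is, $\eta_2<1$;
\item if $\eta_1=0$ and $\mu=0$, then $N\ge4$ and we are in case (c).
\end{itemize}
Take the corresponding type, let $k\ge\ell$, and let $U$ be a ground state. By Lemma \ref{lem:decay}, $U\in E_k$. Put $W=T_\eps U$. By \eqref{dil} and \eqref{kappa}, for small $\eps$,
\[
\frac1q[W]_{b,q}-\lambda J(W)=\frac{\eps^{\kappa(b,q)}}q[U]_{b,q}-\lambda\eps^{\kappa(a,p)}J(U)<0 .
\]
Hence $\Phi(W_t)<\Phi_\infty(W_t)=\Phi_\infty(t^{\ell/2}U)\le m_k$ for every $t>0$. The function $t\mapsto\Phi(W_t)$ tends to $0$ as $t\to0$ and to $-\infty$ as $t\to\infty$, so \eqref{below} follows.

\medskip
\noindent\emph{Case 2: $\mu>0$, $(\eta_2,r_2)$ is subcritical, and $\eta_1>0$.} Take type I, and let $U_k$, $M_k$, $V_k$ be as in Lemma \ref{lem:uniform} with $(\eta,r)=(\eta_2,r_2)$. Put $W=T_\eps U_k$ with $\eps=M_k^{-2/\ell}$. For every pair $(\eta,r)$ we have
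\[
\eps^{\kappa(\eta,r)}M_k^r=M_k^{2\ell(\eta,r)/\ell}.
\]
So Lemma \ref{lem:uniform} and Lemma \ref{lem:const}(i) give
\[
L(W)\le CV_kM_k^2=Ck^{-2}A(W),\qquad [W]_{\eta_2,r_2}\ge cV_kM_k^{2\ell(\eta_2,r_2)/\ell}.
\]
Since $\ell(\eta_2,r_2)>\ell$ and $M_k\to\infty$, Lemma \ref{lem:level} applies for large $k$. As $\gamma A(W)=m_k$, it yields \eqref{below}.

\medskip
\noindent\emph{Case 3: $\mu>0$, $(\eta_2,r_2)$ is subcritical, and $\eta_1=0$.} Take type I and fix $k$; the constants may now depend on $k$. Here $\gamma=1/N$, and $m_k\ge\frac{2k}NS^{N/2}$ by Lemma \ref{lem:const}(iii). Let $W=T_\eps Z_\rho$, with $\eps=\eps(\rho)$ chosen below. By \eqref{Z1},
\[
\gamma A(W)\le m_k+C\rho^{N-2}.
\]

If $N\ge4$, the minimum in \eqref{Z2} equals $\omega(r)=2-(r-2)(N-2)/2$. Choose $\eps=\rho^{(N-2)/\ell}$. Then \eqref{dil} and \eqref{Z2} give
\[
L(W)\le C\rho^2|\log\rho|,\qquad [W]_{\eta_2,r_2}\ge c\rho^{e},\qquad e=2-(N-2)\frac{\ell(\eta_2,r_2)-\ell}{\ell}<2 .
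\]

If $N=3$, let $d=\max\{q-4,2-q\}$, so that $\min\{\omega(q),q/2\}=1-d/2$. Choose $\eps$ with $\eps^{\kappa(b,q)}=\rho^{d/2}$. Then
\[
L(W)\le C\rho|\log\rho|,\qquad [W]_{\eta_2,r_2}\ge c\rho^{e},\qquad e=3-\frac{r_2}2+\frac d2\,\frac{\kappa(\eta_2,r_2)}{\kappa(b,q)} .
\]
In this dimension $\kappa(\eta,r)=(2^*_\eta-r)/2$, so \eqref{N3} says exactly that $e<1$.

In both cases, as $\rho\to0$ we have $L(W)\to0$, $A(W)\to2kS^{N/2}$, and
\[
L(W)+\rho^{N-2}=o\big([W]_{\eta_2,r_2}\big).
\]
Lemma \ref{lem:level} then gives \eqref{below} for small $\rho$.
\end{proof}

\subsection{Problems with a subscaled term}

\begin{proof}[Proof of Theorem \ref{th:neg}]
Take type I. Let $\mathcal B_k=\{u\in E_k:I(u)\le1\}$, a bounded and weakly closed set, and let $\sigma_k=\frac\mu r\sup_{u\in\mathcal B_k}[u]_{\eta,r}$. By Lemma \ref{lem:const}(i), every sequence $w_k\in\mathcal B_k$ satisfies $[w_k]_{2,2}\to0$, and so tends weakly to zero in $E$. By Lemma \ref{lem:emb}, $\sigma_k\to0$.

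Let $K$ be the critical part of the functional, with $K=0$ if there is none. By Lemma \ref{lem:const}(ii), for large $k$ we have $\sigma_k<1/4$, $|\lambda|J\le\frac12I$ on $E_k$, and $K\le\frac14I$ on $E_k\cap\{I\le2\}$. Hence $\Phi\ge\frac14I-\sigma_k$ on $\mathcal B_k$, and $\Phi>0$ on $E_k\cap\{I=1\}$. Since $\ell(\eta,r)<\ell$, we have $\Phi(u_t)<0$ for $u\ne0$ and small $t>0$. Therefore
\[
-\sigma_k\le d_k:=\inf_{\mathcal B_k}\Phi<0 .
\]
Take a minimizing sequence $(v_n)$ converging weakly and almost everywhere to $u\in\mathcal B_k$. By the Brezis--Lieb lemma \cite{BL} and Lemma \ref{lem:emb}, $I(v_n-u)\le1+o(1)$ and
\[
\Phi(v_n)=\Phi(u)+I(v_n-u)-K(v_n-u)+o(1)\ge\Phi(u)+o(1).
\]
So $\Phi(u)=d_k<0$, and consequently $I(u)<1$. Thus $u$ is a local minimizer of $\Phi$ on $E_k$, and it solves \eqref{P}. Since $d_k\to0$, the theorem follows.
\end{proof}

\end{document}
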